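\documentclass[a4paper,UKenglish,cleveref,autoref,thm-restate]{lipics-v2021}
\hideLIPIcs
\nolinenumbers

\newcommand{\N}{\mathbb{N}}
\newcommand{\V}{\mathfrak{V}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Cm}{\mathrm{Cm}}
\newcommand{\dia}{\diamondsuit}

\title{Online and Feasible Presentability in Varieties of Modal and Heyting Algebras}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}

\begin{document}
\maketitle

\begin{abstract}
A class of structures is punctually robust if each of its infinite computable members has a fully primitive recursive copy. Boolean algebras have this property. Bazhenov, Kalociński, and Wrocławski showed that modal algebras do not. We prove that robustness fails in every variety of modal algebras that contains either all monadic algebras or one finite subdirectly irreducible algebra that is not simple. Conversely, infinite computable members of finitely generated semisimple varieties have fully P-TIME copies. These are therefore exactly the robust varieties among the finitely generated ones, and among the weakly transitive ones, which cover all normal extensions of $\mathsf{K4}$ and $\mathsf{S4}$. A variety of Heyting algebras is robust if and only if it consists of Boolean algebras. We also show that distributive lattices are not punctually robust, which answers a question of the same authors.
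\end{abstract}

\section{Introduction}

Suppose that a program computes the operations of an infinite algebra of some propositional logic. Can we replace it with a program that uses no unbounded search and presents an isomorphic algebra? The answer is positive for classical logic \cite{KMN} and negative for the least normal modal logic \cite{BKW}. This paper asks where, between these two, the answer changes.

\begin{definition}[\cite{KMN,KSW,BKW}]
A structure in a finite signature is \emph{punctual} if it has domain $\N$ and primitive recursive operations and relations. It is \emph{fully P-TIME} if it has domain $\{0,1\}^{<\omega}$ and polynomial-time operations and relations. A class is \emph{punctually robust} (\emph{P-TIME robust}) if each of its infinite computable members has a punctual (fully P-TIME) copy.
\end{definition}

P-TIME robustness implies punctual robustness. The study of such questions goes back to polynomial-time algebra \cite{CR}, and the punctual framework is due to Kalimullin, Melnikov, and Ng \cite{KMN}. Linear orders, Boolean algebras and torsion-free abelian groups are punctually robust, whereas graphs and torsion abelian groups are not (see \cite{KMN}).

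The closest earlier work is by Bazhenov, Kalociński, and Wrocławski \cite{BKW}. Their main theorem states that modal algebras are not punctually robust. The counterexample is built from cycles of unbounded prime length. It is not weakly transitive, and it lies in no locally finite variety. They also prove that lattices are not punctually robust, and leave the distributive case open. Distributive lattices and Heyting algebras have since been shown to be universal for degree spectra and categoricity spectra \cite{Univ}. Those notions concern Turing computability rather than primitive recursion.

\paragraph*{Contributions}
A \emph{modal algebra} is a Boolean algebra with an operation $\dia$ preserving $0$ and binary joins. A variety is \emph{finitely generated} if it is generated by a finite algebra. It is \emph{semisimple} if all its subdirectly irreducible members are simple. It is \emph{weakly transitive} if it satisfies $\dia\dia x\leq x\cup\dia x$. Monadic algebras are the algebras of the logic $\mathsf{S5}$.

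Our main result strengthens the theorem of \cite{BKW} as follows.

\begin{theorem}\label{thm:neg}
Let $\V$ be a variety of modal algebras that contains
\begin{alphaenumerate}
\item a finite subdirectly irreducible algebra that is not simple, or
\item all monadic algebras.
\end{alphaenumerate}
Then, for every uniformly computable sequence $(\mathcal P_e)_{e\in\N}$ of structures with domain $\N$, some infinite computable member of $\V$ is isomorphic to no $\mathcal P_e$. In particular, $\V$ is not punctually robust.
\end{theorem}

For example, robustness already fails in the variety generated by the four-element closure algebra of the Sierpiński space. We prove Theorem~\ref{thm:neg} in Sections~\ref{sec:diag}--\ref{sec:monadic}. Section~\ref{sec:pos} gives a result in the opposite direction.

\begin{theorem}\label{thm:pos}
Every finitely generated semisimple variety of modal algebras is P-TIME robust.
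\end{theorem}

In Section~\ref{sec:class} we combine the two theorems.

\begin{theorem}\label{thm:class}
Let $\V$ be a variety of modal algebras that is weakly transitive or finitely generated. The following are equivalent:
\begin{romanenumerate}
\item $\V$ is punctually robust;
\item $\V$ is P-TIME robust;
\item $\V$ is finitely generated and semisimple.
\end{romanenumerate}
\end{theorem}

Thus the algebras of a normal extension of $\mathsf{S4}$ form a robust class exactly when the logic properly extends $\mathsf{S5}$.

\begin{corollary}\label{cor:heyting}
A variety of Heyting algebras is punctually robust if and only if it is P-TIME robust, if and only if all its members are Boolean.
\end{corollary}

Theorem~\ref{thm:class} is false for arbitrary varieties (Proposition~\ref{prop:limit}). We do not know whether it holds for all locally finite varieties. The remaining case is that of a semisimple variety that is not finitely generated and omits some monadic algebra.

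Finally, Section~\ref{sec:dl} answers the open question of \cite{BKW} under both the order-theoretic and the algebraic interpretation.

\begin{theorem}\label{thm:dl}
There is an infinite computable distributive lattice $(L,\cup,\cap)$ such that neither $(L,\cup,\cap)$ nor $(L,\leq)$ has a punctual copy.
\end{theorem}

Two ideas come from earlier work. Our negative results find a part of the adversary that has too many elements, and then stop the growth of the corresponding part of our structure. This is the strategy used for poset trees in \cite{BKW}. The new difficulty in Theorem~\ref{thm:neg} is that the parts can be recognized only up to finite error, and a finite error can hide the surplus. The proof of Theorem~\ref{thm:pos} adapts Remmel's isomorphism theorem on splitting atoms \cite{Remmel} and the treatment of Boolean algebras in \cite{KMN}.

\section{Modal Algebras and Frames}

We use standard duality \cite{CZ}. A \emph{frame} $F$ is a set with a binary relation $R$. Its \emph{complex algebra} $\Cm(F)$ is the power set of $F$ with $\dia x=\{w:\exists v\in x\ (wRv)\}$. A map $f\colon F\to G$ is a \emph{p-morphism} if $f(R(w))=R(f(w))$ for all $w$. In that case $f^{-1}$ is a homomorphism $\Cm(G)\to\Cm(F)$, and it is injective when $f$ is onto. For finite $G$, every such homomorphism arises in this way.

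Every finite modal algebra is a complex algebra. It is subdirectly irreducible iff its frame has a \emph{root}, that is, a point from which all points are reachable. It is simple iff the frame is nonempty and every point is a root. A \emph{cluster} is a nonempty frame with the universal relation. Complex algebras of finite clusters generate the variety of monadic algebras.

A \emph{component} of a frame is a connected component of its underlying undirected graph. An element $u$ is \emph{central} if $\dia u\leq u$ and $\dia\neg u\leq\neg u$. In $\Cm(F)$ this means that $u$ is a union of components. We say that $x$ \emph{meets} $y$ if $x\cap y\neq0$. We write $\subseteq^*$ and $=^*$ for inclusion and equality up to finite sets.

A \emph{$\Sigma_2$ formula} is a computably enumerable disjunction of first-order $\exists\forall$-formulas. Examples are ``there are finitely many elements below $x$'' and ``$x$ is a minimal nonzero central element and a join of exactly $r$ atoms''.

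\section{Trees of Frames}\label{sec:diag}

This section contains the priority argument shared by the two parts of Theorem~\ref{thm:neg}.

\subsection{Preparations for the Construction}

Fix a computable function $o\colon\N\to\N$ with infinite fibres such that $o(n)\leq n$. We call $n$ a \emph{bit} and $o(n)$ its \emph{owner}. A binary string $\sigma$ \emph{contains} $n$ if $n<|\sigma|$ and $\sigma(n)=1$. It is \emph{admissible} if it contains at most one bit of each owner.

\begin{definition}[frame system]
A \emph{frame system} computably assigns the following to each admissible string $\sigma$:
\begin{itemize}
\item a nonempty finite frame $H_\sigma$, the \emph{hub}, and a p-morphism $H_\sigma\to H_\rho$ if $\sigma$ is $\rho0$ or $\rho1$;
\item a finite frame $W_\sigma$, consisting of $H_\sigma$ and some further components, and a p-morphism $W_\sigma\to H_\sigma$ that is the identity on $H_\sigma$;
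\item a rule that, when a bit contained in $\sigma$ is \emph{cancelled}, replaces the current version of $W_\sigma$ with a finite frame, together with a p-morphism onto the old version.
\end{itemize}
\end{definition}

A bit is cancelled at most once. Hence there is a computable bound $h(\sigma)$ on the sizes of all possible versions of $W_\sigma$.

A \emph{schedule} is a computable process which, at each stage $s$, first cancels finitely many bits and then names an admissible string $\beta_s$. We require that $|\beta_s|\geq s$ and that $\beta_s$ contains no bit cancelled so far. A bit that is never cancelled is \emph{live}. Let $T_s$ be the set of prefixes of $\beta_0,\dots,\beta_s$, and let $T=\bigcup_s T_s$. Using the final versions of the frames, put
\[
W=\bigsqcup_{\sigma\in T}W_\sigma,\qquad t_n=\bigcup\{W_\sigma:\sigma\in T\text{ contains }n\}.
\]
The given maps compose to p-morphisms $\pi_\sigma\colon\bigcup_{\tau\supseteq\sigma}W_\tau\to H_\sigma$. A set $x\subseteq W$ is \emph{$d$-uniform} if, for each $\sigma\in T$ of length $d$, the set $x\cap\operatorname{dom}\pi_\sigma$ is the $\pi_\sigma$-preimage of a subset of $H_\sigma$. The $d$-uniform sets form a finite subalgebra of $\Cm(W)$, and these subalgebras increase with $d$. Their union $\A$ is the \emph{algebra of the schedule}.

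The algebra $\A$ contains every $t_n$ and every finite subset of $W$. In particular, it is infinite, and its minimal nonzero central elements are the components of $W$.

\begin{lemma}\label{lem:comp}
$\A$ has a computable copy. It belongs to every variety that contains the complex algebras of all versions of the frames $W_\sigma$.
\end{lemma}

\begin{proof}
Let $F_s$ be the disjoint union of the versions of $W_\sigma$, $\sigma\in T_s$, at the end of stage $s$. Define $F_{s+1}\to F_s$ as follows. For an old node $\sigma$, map the current version of $W_\sigma$ onto the previous one. For a new node $\tau$, let $\sigma$ be its longest old prefix, and map $W_\tau$ to the hub $H_\sigma$ by $\pi_\sigma$. This hub is still present, because $\beta_{s+1}$ contains no cancelled bit.

These maps are surjective p-morphisms. They induce surjective p-morphisms $W\to F_s$, and thus embed the computable chain $\Cm(F_0)\to\Cm(F_1)\to\cdots$ into $\Cm(W)$.

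A set coming from $F_s$ is $d$-uniform whenever $d$ exceeds all lengths in $T_s$. Conversely, suppose that by stage $s$ all nodes of $T$ of length at most $d$ have appeared and have their final frames. Then $W\to F_s$ is the identity on the nodes of length less than $d$, and it commutes with $\pi_\sigma$ above each node $\sigma$ of length $d$. So every $d$-uniform set comes from $F_s$. Hence $\A$ is the union of the chain.
\end{proof}

\begin{lemma}\label{lem:diag}
Fix a frame system and a computable sequence of $\Sigma_2$ formulas $\Psi_n(\bar c,u)$, where the length of $\bar c$ depends only on $o(n)$. Suppose that the algebra $\A$ of every schedule satisfies the following conditions.
\begin{description}
\item[(D1)] For every live $n$ and every $\bar c$, some $u$ satisfies $\Psi_n(\bar c,u)$. Every such $u$ is central and satisfies $u=^*t_n$.
\item[(D2)] For every $e$ there is a tuple $\bar c$ such that, for every live $n$ owned by $e$, $\Psi_n(\bar c,u)$ implies $u\subseteq\bigcup\{t_m:m\text{ is live and }o(m)=e\}$.
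\item[(D3)] Every component contained in $t_m$ has at least $m$ points.
\end{description}
Then, for every uniformly computable sequence $(\mathcal P_e)_{e\in\N}$ of structures with domain $\N$, there is a schedule whose algebra is isomorphic to no $\mathcal P_e$.
\end{lemma}

The idea is to grow $W$ only inside $t_n$ until the adversary puts too many elements below its solution $u$, and then to stop growing $t_n$. If $\bar c$ is as in (D2), the surplus must come from other bits of the same owner. We cancel every later bit whose components might be small enough to fit into $u$. Since we cannot recognize the right tuple $\bar c$, we try them all.

\subsection{Requirements and the Construction}

We satisfy the requirements $R_e\colon\A\not\cong\mathcal P_e$. Each $R_e$ uses only the bits owned by $e$, so different requirements do not injure each other. Put
\[
a_s=\sum_{\sigma\in T_{s-1}}h(\sigma),\qquad a_0=0 .
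\]
Fix $e$. For $u\in\mathcal P_e$ let
\[
\nu_s(u)=\bigl|\{x\cap^{\mathcal P_e}u:\ x<_{\N}(s+1)2^{a_s}\}\bigr| .
\]
This number is computable and nondecreasing in $s$.

List all tuples of the appropriate length from $\mathcal P_e$ as $\bar c_0,\bar c_1,\dots$. A \emph{candidate} for $\exists u\,\Psi_n(\bar c_i,u)$ codes a disjunct, a value of $u$, and values for the existential variables of that disjunct. It is a \emph{witness} if the remaining universal formula holds in $\mathcal P_e$. At stage $s$ we test the candidates below $s$ on all tuples of elements below $s$. The \emph{guess} for $(i,n)$ is the least candidate not yet refuted. If a witness exists, the guess converges to the least witness.

The strategy for $R_e$ keeps a list $n_0,\dots,n_r$ of bits owned by $e$. The last bit is \emph{open} and the others are \emph{frozen}. Position $i$ works with the guess for $(i,n_i)$, and we write $u$ for the value that this guess gives. At stage $s$, position $i$ \emph{requires attention} in the following cases.
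\begin{description}
\item[(A)] The bit $n_i$ is frozen and the guess has changed since stage $s-1$. \emph{Action:} cancel and remove all later bits of the list, so that $n_i$ becomes open.
\item[(B)] The bit $n_i$ is frozen, the guess has not changed, and $\nu_s(u)>\nu_{s-1}(u)$. \emph{Action:} cancel and remove all later bits, and append a fresh bit. The bit $n_i$ stays frozen.
\item[(C)] The bit $n_i$ is open and $\nu_s(u)>2^{a_s}$. \emph{Action:} append a fresh bit, so that $n_i$ becomes frozen.
\end{description}
Here a \emph{fresh} bit is one that is owned by $e$, has not been used, and exceeds $\nu_s(u)$.

\proofsubparagraph{Stage $s$.}
For each $e<s$, act for the least position in the list of $R_e$ that requires attention, if there is one. Start the list of $R_s$ with one bit owned by $s$. Let $\beta_s$ be a string of length at least $s$ that contains exactly the open bits. This defines a schedule.

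\subsection{Verification}

Suppose that $\mathcal P_e\cong\A$, and identify the two structures. For a finite set $u$, the value $\nu_s(u)$ converges to $2^{|u|}$.

\begin{claim}
Each position $i$ of $R_e$ acts finitely often, and is eventually occupied by a live bit that stays frozen.
\end{claim}

\begin{claimproof}
We use induction on $i$. After the positions below $i$ have stopped acting, position $i$ holds a bit $n$ that is never cancelled. By (D1), its guess converges to a witness with $u=^*t_n$. So (A) applies at $i$ finitely often, and $n$ is eventually always open or always frozen.

Suppose that $n$ is eventually always open. Then almost every $\beta_s$ contains $n$, so $t_n$ and $u$ are cofinite. Let $k$ be the number of elements below $\neg u$. An element $x$ is determined by $x\cap u$ and $x\cap\neg u$. Therefore $\nu_s(u)\geq(s+1)2^{a_s}/k$, and (C) applies at all large stages. This is a contradiction.

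So $n$ is eventually always frozen. Then $t_n$ and $u$ are finite, $\nu_s(u)$ converges, and (B) applies at $i$ finitely often.
\end{claimproof}

Choose $i$ such that $\bar c_i$ satisfies (D2), and let $n_0,\dots,n_i$ be the final bits at positions $0,\dots,i$. Let $s_0$ be the last stage at which $n_i$ becomes frozen. From $s_0$ on, the guess at position $i$ is constant, so its value $u$ satisfies $\Psi_{n_i}(\bar c_i,u)$. The set $u$ is finite, and $2^{|u|}\geq\nu_{s_0}(u)>2^{a_{s_0}}$. Thus
\begin{equation}\label{eq:surplus}
|u|>a_{s_0}.
\end{equation}

Let $s_1\geq s_0$ be the last stage at which position $i$ acts. Then $\nu_{s_1}(u)=2^{|u|}$, and the bit appended at stage $s_1$ exceeds $|u|$. We may and do choose fresh bits in increasing order, so the same holds for all bits appended later. Apart from these, the only live bits that $R_e$ ever uses are $n_0,\dots,n_i$.

If $m$ is never used, then $t_m$ is empty. If $m>|u|$, then the central set $u$ is disjoint from $t_m$ by (D3). Hence (D2) gives $u\subseteq t_{n_0}\cup\dots\cup t_{n_i}$. No $\beta_s$ with $s\geq s_0$ contains any of $n_0,\dots,n_i$, so this union has at most $a_{s_0}$ points. This contradicts \eqref{eq:surplus} and proves Lemma~\ref{lem:diag}.

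\section{Non-Semisimple Varieties}\label{sec:stars}

We prove Theorem~\ref{thm:neg}(a). Let $F$ be a finite frame such that $\Cm(F)\in\V$ is subdirectly irreducible but not simple. Let $D$ be the set of roots of $F$, and let $Q=F\setminus D$. Both sets are nonempty, and no edge leads from $Q$ to $D$.

For a nonempty finite set $I$, the \emph{star} $F[I]$ is obtained by gluing $|I|$ copies of $F$ along $Q$. Its domain is $Q\cup(D\times I)$. We call $D\times\{i\}$ the \emph{petal with address $i$}. A star is connected. It is a p-morphic image of a disjoint union of copies of $F$, so its complex algebra belongs to $\V$. Every map $I\to J$ induces a p-morphism $F[I]\to F[J]$.

\subsection{The Frame System}

By recursion on $j$, let $M_j=\prod_{i<j}N_i$, let $L_j$ be the least odd prime greater than $M_j$, and let
\[
N_j=2L_j(M_j+1)^{M_j}.
\]
The primes $L_j$ are strictly increasing.

An admissible string $\sigma$ has \emph{coordinates} $j<3|\sigma|$, each of which is \emph{thick} or \emph{thin}:
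\begin{itemize}
\item the coordinate $3n$ is thick iff $\sigma(n)=1$;
\item the coordinate $3n+1$ is thick iff $\sigma(n)=0$;
\item the coordinate $3e+2$ is thick iff $\sigma$ contains a bit owned by $e$.
\end{itemize}
Let $V_j(\sigma)=\{0,\dots,N_j-1\}$, except that we remove $0$ when $j=3e+2$ is thick. Put $K_\sigma=\prod_{j<3|\sigma|}V_j(\sigma)$. A \emph{box} is a product $\prod_jE_j\subseteq K_\sigma$ with $|E_j|=L_j$ for thick $j$ and $|E_j|=1$ for thin $j$.

The hub is $H_\sigma=F[K_\sigma]$, and the maps between hubs truncate addresses. The frame $W_\sigma$ consists of the hub and one star $F[E]$ for each box $E$, mapped to the hub by inclusion.

When a bit contained in $\sigma$ and owned by $e$ is cancelled, we \emph{slice} every star $F[I]$ of $W_\sigma$ along the coordinate $3e+2$. That is, we replace it with the disjoint union of the stars $F[I_v]$, where $I_v=\{x\in I:x_{3e+2}=v\}$ is nonempty. The inclusions give a p-morphism onto $F[I]$.

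A \emph{box star} is a component of $W$ obtained from some $F[E]$ by zero or more slicings. All other components are \emph{hub stars}. The number of petals of a box star is the product of the $L_j$ over its thick, unsliced coordinates. For $|\sigma|>0$, the number of petals of a hub star is divisible by the even number $N_0$. Hence:
\begin{description}
\item[($*$)] A component is a box star contained in $t_n$ iff its number of petals is an odd multiple of $L_{3n}$.
\end{description}
Every star in $t_m$ has at least $L_{3m}\geq m$ petals, so (D3) holds.

\subsection{Verification}

Let $\mathrm{Pet}(p)$ be the existential formula saying that some homomorphism from $\Cm(F[\{0,1\}])$ sends $D\times\{1\}$ to $p$.

\begin{lemma}
$\A\models\mathrm{Pet}(p)$ iff $p$ is a union of petals.
\end{lemma}

\begin{proof}
If $p\in\A$ is a union of petals, map these petals to $D\times\{1\}$, all other petals to $D\times\{0\}$, and all copies of $Q$ to $Q$. This is a p-morphism whose fibres lie in $\A$.

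Conversely, let $f\colon W\to F[\{0,1\}]$ be a p-morphism, and suppose that $f(w)$ lies in a petal. Then $f(w)$ generates a subframe with $|F|$ points, which is the image of the subframe generated by $w$. Thus $w$ lies in a petal, and $f$ is a bijection between the two generated subframes. In particular, every copy of $Q$ is mapped into $Q$. By bijectivity, $f$ maps the petal of $w$ onto the petal of $f(w)$.
\end{proof}

Let $\mathrm{Thick}_j(u)$ be the following $\Sigma_2$ formula: $u$ is central, and there are pairwise disjoint $p_0,\dots,p_{N_j-1}$ satisfying $\mathrm{Pet}$ such that every nonzero central $z\leq u$ meets at least $L_j$ of them.

\begin{lemma}\label{lem:thick}
Let $j\in\{3n,3n+1\}$, and let $U_j$ be the union of those $W_\sigma$ for which $j$ is a thick coordinate. Every central $u\subseteq U_j$ in $\A$ satisfies $\mathrm{Thick}_j$. Conversely, $\mathrm{Thick}_j(u)$ implies $u\subseteq^*U_j$.
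\end{lemma}

\begin{proof}
For the first part, let $p_v$ be the union of the petals whose address has $j$-th coordinate $v$. These sets work because we never slice along $j$.

For the converse, choose $d>n$ such that $u$ and its witnesses $p_v$ are $d$-uniform. Let $\sigma\in T$ have length at least $d$, and let $j$ be thin at $\sigma$. It suffices to show that $u\cap W_\sigma=\emptyset$. Every star of $W_\sigma$ contains a copy of $Q$, and $\pi_\sigma$ identifies these copies. So the central set $u$ either contains $W_\sigma$ or is disjoint from it.

Colour a petal with $v$ if it lies in $p_v$, and with one extra colour if it lies in no $p_v$. In $W_\sigma$ the colour depends only on the address. We obtain a colouring of $K_\sigma$ with at most $N_j+1$ colours.

We now use the usual pigeonhole proof of the product Ramsey theorem. Go through the coordinates $i>j$ in decreasing order. At coordinate $i$ we have a colouring $\chi$ of $\prod_{l\leq i}V_l(\sigma)$. Since $N_j\leq M_i$, there are at most $(M_i+1)^{M_i}$ possible functions $\chi(\cdot,v)$. As $|V_i(\sigma)|\geq L_i(M_i+1)^{M_i}$, some $L_i$ values of $v$ give the same function. Let $E_i$ consist of these values if $i$ is thick, and of one of them if $i$ is thin. Continue with the common function as the new colouring.

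Choose the sets $E_i$ for $i\leq j$ arbitrarily so as to obtain a box $E$. On $E$, the colour depends only on the coordinates up to $j$. Since $|E_j|=1$, at most $M_j<L_j$ colours occur. So a box star obtained from $F[E]$ cannot lie in $u$, and $u\cap W_\sigma=\emptyset$.
\end{proof}

Define
\[
B_n(u)\ :\Longleftrightarrow\ \mathrm{Thick}_{3n}(u)\ \wedge\ \exists u'\,\bigl(\mathrm{Thick}_{3n+1}(u')\wedge\neg(u\cup u')\text{ is finite}\bigr).
\]
We have $U_{3n}=t_n$ and $U_{3n+1}=^*W\setminus t_n$. By Lemma~\ref{lem:thick}, $B_n(u)$ implies $u=^*t_n$, and $B_n$ holds of every central cofinite subset of $t_n$.

Let $e=o(n)$ and $\bar c=(c_v)_{v<N_{3e+2}}$. Call $z$ \emph{marked by $\bar c$} if $z$ is disjoint from $c_0$ and meets $c_v$ for at least two values of $v$. Let $\Psi_n(\bar c,u)$ say that $B_n(u)$ holds and that
\begin{romanenumerate}
\item every nonzero central $z\leq u$ is marked by $\bar c$, or
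\item some box star contained in $t_n$ is not marked by $\bar c$.
\end{romanenumerate}
By ($*$), clause (ii) can be expressed using only the size of a component. So $\Psi_n$ is a $\Sigma_2$ formula that does not depend on the schedule.

\proofsubparagraph{Condition (D1).}
Only the existence of $u$ remains to be shown. If (ii) holds, take $u=t_n$. Otherwise, choose $d$ such that all $c_v$ are $d$-uniform, and let $u$ be the union of the frames $W_\sigma\subseteq t_n$ with $|\sigma|\geq d$. All box stars in $u$ are marked.

The address set of a hub star of $W_\sigma$ is a union of address sets of box stars of $W_\sigma$, namely of those with the same values in the sliced coordinates. By uniformity, the hub stars in $u$ are marked too. A nonempty union of marked stars is marked, so (i) holds.

\proofsubparagraph{Condition (D2).}
Let $c_v$ be the union of the petals whose address has the value $v$ in coordinate $3e+2$. Consider a star of $W_\sigma$.
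\begin{itemize}
\item If $\sigma$ contains no bit of $e$, then the star meets either all the $c_v$ or at most one of them. It is not marked.
\item If $\sigma$ contains a cancelled bit of $e$, then the star meets exactly one $c_v$. It is not marked.
\item If $\sigma$ contains a live bit of $e$, then the star is disjoint from $c_0$ and meets at least $L_{3e+2}$ of the $c_v$. It is marked.
\end{itemize}
Thus, for live $n$ owned by $e$, clause (ii) fails and clause (i) gives the required inclusion.

Theorem~\ref{thm:neg}(a) now follows from Lemmas~\ref{lem:comp} and~\ref{lem:diag}.

\section{Monadic Algebras}\label{sec:monadic}

We prove Theorem~\ref{thm:neg}(b). All components will be finite clusters. A map between clusters is a p-morphism iff it is onto.

\subsection{The Frame System}

The hub $H_\sigma$ is a cluster made of the following disjoint parts:
\begin{itemize}
\item for each $n<|\sigma|$, a \emph{block} with index $j=2n+\sigma(n)$, which has $2^{j+1}$ points;
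\item for each $e<|\sigma|$, a \emph{register} $Z_e$, which has $3^{n+1}$ points if $\sigma$ contains a bit $n$ owned by $e$, and one point otherwise;
\item a nonempty \emph{remainder}.
\end{itemize}
We choose the remainders recursively so that their sizes increase along branches and $|H_\sigma|=3^{g(\sigma)}$ for a computable injective function $g$. The map to the preceding hub sends each old block and each old register onto its counterpart, and all other points onto the remainder.

For every way of selecting half of the points of each block, form a cluster from $H_\sigma$ by doubling every point that is not selected. Map it to $H_\sigma$ by identifying the doubles. These clusters and the hub make up $W_\sigma$. Cancellation changes nothing.

Every component of $W_\sigma$ has size in $[3^{g(\sigma)},2\cdot3^{g(\sigma)}]$, so its size determines $\sigma$. Hence ``$z$ is a component contained in $t_n$'' is a $\Sigma_2$ formula independent of the schedule. Condition (D3) holds because of the block with index $2m+1$.

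\subsection{Verification}

Let $\mathrm{Block}_j(u)$ say that $u$ is central and that there are pairwise disjoint $p_1,\dots,p_{2^{j+1}}$ such that $u\leq\dia p_i$ for all $i$, and
\[
u\cap\bigcap_{i\in I}\bigl(\dia(p_i\cap x)\cap\dia(p_i\cap\neg x)\bigr)=0
\]
for all $x$ and all index sets $I$ of size $2^j+1$. This is a $\Sigma_2$ formula. Since $\A$ contains all finite sets, it says that every cluster in $u$ meets every $p_i$, and meets at most $2^j$ of them in more than one point.

\begin{lemma}\label{lem:block}
Let $U_j$ be the union of those $W_\sigma$ whose hub has a block with index $j$. Every central $u\subseteq U_j$ in $\A$ satisfies $\mathrm{Block}_j$. Conversely, $\mathrm{Block}_j(u)$ implies $u\subseteq^*U_j$.
\end{lemma}

\begin{proof}
For the first part, let $p_i$ consist of all copies of the $i$-th point of the block.

For the converse, let $u$ and its witnesses $p_i$ be $d$-uniform. Suppose that $|\sigma|\geq d$, that $H_\sigma$ has no block with index $j$, and that $u$ meets $W_\sigma$. Every component of $W_\sigma$ maps onto the hub, so $W_\sigma\subseteq u$. Pick a point $y_i\in p_i\cap H_\sigma$ for each $i$.

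A block with index greater than $j$ has at least $2^{j+2}$ points, so we can select a half of it that avoids all the $y_i$. Select arbitrary halves of the other blocks. These contain at most $\sum_{k<j}2^k<2^j$ points altogether. In the resulting cluster, more than $2^j$ of the points $y_i$ are doubled. By uniformity, both copies of such a $y_i$ lie in $p_i$. This contradicts $\mathrm{Block}_j(u)$.
\end{proof}

Let $B_n(u)$ say that $\mathrm{Block}_{2n+1}(u)$ holds and that $\neg(u\cup u')$ is finite for some $u'$ satisfying $\mathrm{Block}_{2n}$. As before, $B_n(u)$ implies $u=^*t_n$, and $B_n$ holds of every central cofinite subset of $t_n$.

Put $m=3^{n+1}$. Let $\Psi_n(c,u)$ say that $B_n(u)$ holds and that
\begin{romanenumerate}
\item there are disjoint $x_1,\dots,x_m\leq c$ with $u\leq\bigcap_i\dia x_i$, while $u\cap\bigcap_i\dia y_i=0$ for all disjoint $y_1,\dots,y_{2m+1}\leq c$; or
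\item some component $z\subseteq t_n$ satisfies $|z\cap c|\notin[m,2m]$.
\end{romanenumerate}
This is a $\Sigma_2$ formula. Clause (i) implies that $|z\cap c|\in[m,2m]$ for every component $z\subseteq u$.

\proofsubparagraph{Condition (D1).}
If (ii) holds, take $u=t_n$. Otherwise, choose $d>n$ such that $c$ is $d$-uniform, and let $u$ be the union of the frames $W_\sigma\subseteq t_n$ with $|\sigma|\geq d$. For each $\sigma\in T$ of length $d$ that contains $n$, pick $m$ points of $c\cap H_\sigma$. Let $x_i$ be the union, over these $\sigma$, of the $\pi_\sigma$-preimages of the $i$-th point. These sets witness the first half of (i). The second half holds because (ii) fails.

\proofsubparagraph{Condition (D2).}
Let $c$ consist of all copies of the points of the registers $Z_e$. This set is $(e+1)$-uniform. If a component $z$ lies in $t_k$ with $o(k)=e$, then $|z\cap c|\in[3^{k+1},2\cdot3^{k+1}]$. If it lies in no such $t_k$, then $|z\cap c|\leq2$. These ranges are disjoint. So, for $n$ owned by $e$, clause (ii) fails and clause (i) gives $u\subseteq t_n$.

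Lemmas~\ref{lem:comp} and~\ref{lem:diag} complete the proof of Theorem~\ref{thm:neg}.

\section{Finitely Generated Semisimple Varieties}\label{sec:pos}

To prove Theorem~\ref{thm:pos}, we copy the given algebra slowly and add spare components while waiting. We then show that the spare components do not change the isomorphism type.

\begin{lemma}\label{lem:ptime}
Let $G_0\leftarrow G_1\leftarrow\cdots$ be finite frames and surjective p-morphisms with $|G_s|\geq s$. Suppose that the sequence up to $G_s$ can be computed in time polynomial in $s$. Then the direct limit of the algebras $\Cm(G_s)$ has a fully P-TIME copy.
\end{lemma}

\begin{proof}
View the limit as a vector space over the two-element field, with symmetric difference as addition. By Gaussian elimination, successively extend a basis $b_0,b_1,\dots$ so that its first $|G_s|$ vectors span $\Cm(G_s)$. Let the number $\sum_i\varepsilon_i2^i$ represent $\sum_i\varepsilon_ib_i$. This is a bijection from $\N$ onto the limit.

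Numbers with at most $s$ binary digits represent subsets of $G_s$. We can compute these subsets, apply an operation, and recover the coordinates of the result, all in time polynomial in $s$. Finally, identify $k\in\N$ with the binary expansion of $k+1$ without its leading digit.
\end{proof}

Let $\V$ be finitely generated and semisimple, and let $\A\in\V$ be infinite and computable. The variety is locally finite, so we can compute a chain of finite subalgebras with union $\A$. Let $F_0\leftarrow F_1\leftarrow\cdots$ be their frames.

By J\'onsson's lemma, the subdirectly irreducible members of $\V$ are homomorphic images of subalgebras of a finite generator \cite{BS}. Hence the rooted generated subframes of the $F_t$ have bounded size. By semisimplicity, each of them is generated by any of its points. Thus they are exactly the components.

Every component of $F_{t+1}$ therefore maps onto a component of $F_t$, its \emph{parent}. The components form a finitely branching forest without leaves, in which we count each component among its own descendants. Let $X$ be the inverse limit of the $F_t$. It is the disjoint union of finite frames, one for each branch of the forest. The projections $X\to F_t$ are surjective p-morphisms, and $\A$ is the algebra of preimages of subsets of the $F_t$.

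Call a component \emph{new} if it has a sibling or is larger than its parent. Call it \emph{active} if it has infinitely many new descendants. Active components exist, since $\A$ is infinite. Fix an active component $c$ of the greatest possible size. Every active descendant of $c$ maps isomorphically onto $c$.

The \emph{type} of a descendant of $c$ is its isomorphism type as a frame equipped with a map to $c$. There are finitely many types. Among the types of infinitely many new descendants, fix one, $\theta$, with the most points. Choose $t_0$ such that no new descendant of $c$ at a level $t\geq t_0$ has more points than $\theta$. From level $t_0$ on, all descendants of a component of type $\theta$ again have type $\theta$. Call a branch \emph{isolated} if it contains finitely many new components.

\proofsubparagraph{Case A.}
Suppose that some component $v$ of type $\theta$, at a level $t\geq t_0$, lies on no isolated branch. The branches through $v$ form a Cantor set, and all descendants of $v$ map isomorphically onto it. So $\A$ has a direct factor $\mathcal C$ that is the Boolean power of $\Cm(v)$ by the countable atomless Boolean algebra. Since $\mathcal C\cong\mathcal C\times\mathcal C$, we have $\A\cong\A\times\mathcal C$.

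Let $t(s)$ be the last level whose frame and map have been fully output after $s$ steps of the computation of the chain, with the first level given in advance. Let $G_s$ be the disjoint union of $F_{t(s)}$ and $s+1$ copies of $v$. At each step, the oldest copy is split into two new ones. The limit algebra is $\A\times\mathcal C$, and Lemma~\ref{lem:ptime} applies.

\proofsubparagraph{Case B.}
Otherwise, consider only those levels $t\geq t_0$ that have a new descendant $v_t$ of $c$ of type $\theta$. There are infinitely many such levels, and we can compute them together with the $v_t$. Define $t(s)$ as above, using these levels only.

Let $G_s$ be the disjoint union of $F_{t(s)}$ and $s$ \emph{spare} components. In passing to $G_{s+1}$, keep all earlier spare components and add a copy of $v_{t(s)}$, which is mapped onto $v_{t(s)}$. By Lemma~\ref{lem:ptime}, the limit algebra $\A'$ has a fully P-TIME copy. It remains to prove that $\A'\cong\A$.

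Let $\mathcal D$ be the set of frames of those isolated branches through $c$ whose eventual type is $\theta$. Let $\mathcal S$ be the set of spare components. Call the members of $\mathcal D\cup\mathcal S$ \emph{cells}. The inverse limit of the $G_s$ is $X'=X\sqcup\bigcup\mathcal S$. Extend the projection $X\to F_k$ to the spare copies of $v_t$ for $t\geq k$ in the natural way. Then $\A'$ is generated by the fibres of these projections and the finite subsets of spare components. Both algebras contain all finite subsets of their cells.

A cell lies \emph{under} a component if it projects onto it. Call a descendant of $c$ \emph{rich} if infinitely many members of $\mathcal D$ lie under it. Rich components are active, so they map isomorphically onto $c$.

By the hypothesis of Case~B, a member of $\mathcal D$ lies under every $v_t$. Each member of $\mathcal D$ lies under only finitely many $v_t$, and each $v_t$ has finitely many spare copies. Hence $c$ is rich, and only finitely many cells lie under a component that is not rich. Let $k_0$ be the level of $c$. We conclude:
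\begin{description}
\item[($\dagger$)] For each $k\geq k_0$, almost every cell lies under a rich component of $F_k$.
\end{description}

Build a bijection $\mathcal D\cup\mathcal S\to\mathcal D$ by going back and forth. At step $i$, take the first unmatched cell on the side whose turn it is. Find the deepest rich component of level at most $k_0+i$ under which it lies. Match it with an unmatched cell of the other side under the same component. By ($\dagger$), for each $k\geq k_0$, almost every matched pair lies under a common rich component of $F_k$.

All cells have type $\theta$. So we can map each cell to its partner by an isomorphism that commutes with the projections to $c$. Together with the identity outside the cells, this gives a frame isomorphism $X'\to X$. Since rich components project injectively to $c$, this isomorphism preserves the projection to $F_k$ outside finitely many cells. It therefore carries $\A'$ onto $\A$. Theorem~\ref{thm:pos} is proved.

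\section{Weakly Transitive Algebras and Heyting Algebras}\label{sec:class}

The next lemma uses the familiar maximal-point argument for transitive frames (cf.~\cite{CZ}).

\begin{lemma}\label{lem:wk4}
A weakly transitive variety $\V$ that satisfies neither (a) nor (b) of Theorem~\ref{thm:neg} is finitely generated and semisimple.
\end{lemma}

\begin{proof}
Let $(X,R)$ be the dual space of a member of $\V$. The reflexive closure $R^+$ of $R$ is a preorder. Each set $R^+(x)$ is closed, and the algebra is a subdirect product of the algebras of clopen subsets of these sets. By compactness and Zorn's lemma, every nonempty clopen set has an $R^+$-maximal point.

We first show that $R$ is symmetric. Suppose that $xRy$ but not $yRx$. Take a clopen $a\supseteq R^+(y)$ with $x\notin a$. Then $U=a\cap\neg\dia\neg a$ is a clopen upset with $\dia U\setminus U\neq\emptyset$. Let $E=\neg\dia1$ be the set of points without successors. If $\dia E\neq\emptyset$, take $U=E$ instead.

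Let $z$ be maximal in $\dia U\setminus U$. Put $Z=R^+(z)$ and $C=\{w\in Z:wR^+z\}$. By maximality and weak transitivity, $C=Z\cap(\dia U\setminus U)$. So $C$ is clopen in $Z$, and $Z\setminus C$ is a nonempty upset. By the choice of $U$, no point of $Z\setminus C$ has a successor in $E$.

Partition $Z$ into $C$, $Z\cap E$ and $Z\setminus(C\cup E)$, omitting empty parts. Points of the second part have no successors. Points of the third part have successors, all in that part. Every point of $C$ sees all of $Z\setminus C$, and either all or none of the points of $C$ have a successor in $C$. So the quotient map is a p-morphism with clopen fibres. The quotient is a finite frame with at least two points whose only root is $C$. This gives (a), a contradiction.

Hence any two distinct points of a set $R^+(x)$ are related. Suppose that the sizes of these sets, over all members of $\V$, have no finite bound. Then, for each $n\geq1$, one of them splits into $n$ clopen parts with at least two points each, and so maps onto the $n$-point cluster. This gives (b), again a contradiction. Therefore $\V$ is generated by finitely many finite simple algebras. Their subalgebras are simple too, so $\V$ is semisimple by J\'onsson's lemma.
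\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
Theorem~\ref{thm:pos} gives (iii)$\Rightarrow$(ii), and (ii)$\Rightarrow$(i) is immediate. Assume (i). By Theorem~\ref{thm:neg}, neither (a) nor (b) holds. If $\V$ is weakly transitive, apply Lemma~\ref{lem:wk4}. If $\V$ is finitely generated, its subdirectly irreducible members are finite by J\'onsson's lemma, and hence simple.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:heyting}]
Boolean algebras are P-TIME robust by Theorem~\ref{thm:pos}, applied with $\dia x=x$. A variety with a non-Boolean member contains the variety $\mathfrak G$ generated by the three-element chain. It suffices to show that $\mathfrak G$ is not punctually robust.

For a Heyting algebra $\mathcal H$, let $B(\mathcal H)$ be its free Boolean extension with the usual closure operator. Up to isomorphism, it is the unique closure algebra that has $\mathcal H$ as its algebra of open elements and is generated by them. The operation $B$ preserves embeddings and unions of chains \cite{CZ}.

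Given a punctual structure $\mathcal P$ in the Heyting signature, we uniformly compute a structure $\mathcal P'$ with domain $\N$ in the modal signature. Let $\mathcal P^t$ be the substructure generated by $\{0,\dots,t\}$. Since $\mathfrak G$ is finitely generated, we can compute its finite free algebra on $t+1$ generators, and so decide whether $\mathcal P^t\in\mathfrak G$. While the answer is positive, build $\mathcal P'$ as the union of the algebras $B(\mathcal P^t)$. After a negative answer, extend the part built so far to the domain $\N$ in a fixed computable way. If $\mathcal P\in\mathfrak G$, then $\mathcal P'\cong B(\mathcal P)$.

Apply Section~\ref{sec:stars} to the list of all $\mathcal P'$, taking for $F$ the reflexive two-element chain. The frames $F_s$ of Lemma~\ref{lem:comp} are then finite posets in which every point has at most one strict successor. Hence the resulting algebra $\A$ is generated by its open elements, and these form an infinite computable algebra $\mathcal H\in\mathfrak G$. A punctual copy $\mathcal P$ of $\mathcal H$ would give $\mathcal P'\cong B(\mathcal H)\cong\A$, which is impossible.
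\end{proof}

Some hypothesis on $\V$ is needed in Theorem~\ref{thm:class}, because a variety may have very few computable members.

\begin{proposition}\label{prop:limit}
There are continuum many P-TIME robust varieties of modal algebras that are not finitely generated.
\end{proposition}

\begin{proof}
Let $\V_2$ be generated by the complex algebra of the two-point cluster. Koussas, Kowalski, Miyazaki, and Stevens \cite{KKMS} proved that $\V_2$ has continuum many covers in the lattice of varieties of $\mathsf{KTB}$-algebras. Two distinct covers intersect in $\V_2$. So each of the countably many computable algebras outside $\V_2$ lies in at most one cover. Thus all but countably many covers have the same computable members as $\V_2$, and these covers are P-TIME robust by Theorem~\ref{thm:pos}. Only countably many varieties are finitely generated.
\end{proof}

\section{Distributive Lattices}\label{sec:dl}

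We prove Theorem~\ref{thm:dl}. Here the parts of our structure can be recognized exactly, so the argument is closer to the one for poset trees in \cite{BKW}.

Order the binary strings linearly by putting $\sigma0\rho<\sigma<\sigma1\rho'$. Fix a computable injection $k$ from strings to integers greater than $1$. The \emph{block} $L_\sigma$ is the Boolean lattice with $k(\sigma)$ atoms. For a tree $T$, let $L(T)$ be the ordinal sum of the blocks $L_\sigma$, $\sigma\in T$, along this order. It is a distributive lattice, and it has a computable copy when $T$ is computably enumerable.

The elements of $L(T)$ that are comparable with every element are exactly the endpoints of the blocks. Hence $L_\sigma$ is the only interval that is a Boolean lattice with $k(\sigma)$ atoms and has two such elements as its endpoints. Thus the endpoints of $L_\sigma$ are defined by an $\exists\forall$-formula in the signature $\{\leq\}$.

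Let $Y_e^1$ be the union of the blocks $L_\sigma$ with $|\sigma|>e$ and $\sigma(e)=1$. Let $Y_e^0$ be its complement. An element lies in $Y_e^1$ iff, for some $\rho\in T$ of length $e$, it is strictly above $L_\rho$ and strictly below every $L_\tau$ with $\tau\in T$, $\tau>\rho$ and $|\tau|<e$. This is a quantifier-free condition on the endpoints of the blocks indexed by strings of length at most $e$.

\proofsubparagraph{Construction.}
Let $(\mathcal P_e)_{e\in\N}$ list all punctual structures with one binary relation. Start with the tree containing only the empty string. At stage $s$, let $\ell$ be the size of the current lattice, and do the following for each $e<s$.

For each current node of length at most $e$, guess the endpoints of its block in $\mathcal P_e$ by taking the least unrefuted candidate, as in Section~\ref{sec:diag}. With these guesses, the condition above splits $\mathcal P_e$ into sets $X_e^0$ and $X_e^1$. For some $b\in\{0,1\}$, the set $X_e^b\cap\{0,\dots,\ell\}$ has more elements than the current $Y_e^b$. Let $b_e$ be such a value, keeping the previous value if it still qualifies.

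At the end of the stage, add all prefixes of the string $(1-b_0,\dots,1-b_{s-1})$ to $T$.

\proofsubparagraph{Verification.}
The lattice $L(T)$ is infinite. Suppose that $\mathcal P_e\cong(L(T),\leq)$. From some stage on, no node of length at most $e$ is added, and the guesses for all such nodes are correct and constant. After that, a stage adds nothing to $Y_e^{b_e}$, so the value $b_e$ still qualifies at the next stage. Thus $b_e$ settles on some $b$, and $Y_e^b$ is finite and smaller than $X_e^b$. But an isomorphism must map $Y_e^b$ onto $X_e^b$, a contradiction.

So $(L(T),\leq)$ has no punctual copy. Since $x\leq y$ is equivalent to $x\cap y=x$, neither does $(L(T),\cup,\cap)$. Theorem~\ref{thm:dl} is proved.

\end{document}
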